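\documentclass[11pt,a4paper]{amsart}
\usepackage[left=3.5cm,right=3.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega_\infty}
\newcommand{\ua}{{\underline a}}
\newcommand{\ub}{{\underline b}}
\newcommand{\eps}{\varepsilon}

\title[Arboreal representations of index two]{Arboreal Galois representations of index two via commuting involutions}
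\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferraguti, Pagano and Casazza determined, in terms of the post-critical orbit, when the arboreal Galois representation of a quadratic polynomial has as image a given index two subgroup of the automorphism group $\Om$ of the binary tree. We give a short proof of their criterion, based on the fact that $\Om$ is generated by involutions of which all but one commute. We then give short proofs of their other two main theorems. Each of their five distinguished subgroups occurs for infinitely many polynomials $x^2+t\in\Q[x]$; for three of the five their proof assumed Vojta's conjecture, while ours is unconditional. Finally, distinct closed subgroups of index at most two of $\Om$ are non-isomorphic, even as abstract groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $f=(x-\gamma)^2-\delta$ be a polynomial over a field $F$ of characteristic $\neq2$, all of whose iterates $f^{(n)}$ are separable. The roots of the iterates form a rooted binary tree. The action of $G_F=\gal(F^{\mathrm{sep}}/F)$ on them is the \emph{arboreal representation} $\rho_f\colon G_F\to\Om$, where $\Om$ is the automorphism group of the tree. Building on work of Odoni \cite{odoni}, Stoll \cite{stoll1} showed that surjectivity of $\rho_f$ amounts to the independence modulo squares of the \emph{adjusted post-critical orbit}
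$$c_0\coloneqq\delta,\qquad c_n\coloneqq f^{(n+1)}(\gamma)\quad(n\geq1).$$
See \cite{jones} for a survey. The subject of this paper is the corresponding criterion for images of index two, due to Ferraguti, Pagano and Casazza \cite{FPC}.

The closed subgroups $M_\ua$ of index two in $\Om$ are indexed by the non-zero finitely supported vectors $\ua=(a_n)_{n\geq0}$ over $\F_2$ (see Section \ref{sec:tree}). We write $e_0,e_1,\ldots$ for the standard basis and $\ua'=(a_{n+1})_{n\geq0}$ for the shift of $\ua$. For a vector $\ub$, put
$$c_\ub(z)\coloneqq(c_0+z)^{b_0}\prod_{n\geq1}(c_n-z)^{b_n},\qquad c_\ub\coloneqq c_\ub(0)=\prod_{n\ge0}c_n^{b_n}.$$
Let $\alpha_0,\alpha_1$ be the roots of $f$. If $a_0=0$ and $c_\ua=d^2$ with $d\in F^\times$, put
$$\widetilde c_\ua\coloneqq c_{\ua'}(\alpha_0)+c_{\ua'}(\alpha_1)+2d\in F^\times.$$
Here $d$ may have either sign, as long as the sum is non-zero; at least one sign qualifies. The following is \cite[Theorem A]{FPC} (see Remark \ref{rem:conventions} for conventions).

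\begin{theoremA}
Let $\ua$ be a non-zero vector.
\begin{enumerate}
\item Suppose $\ua\neq e_0$. Then $\im(\rho_f)=M_\ua$ if and only if both of the following hold:
\begin{enumerate}[i)]
\item $c_\ua$ is a square in $F$, and $c_\ub$ is a non-square for every $\ub\neq\underline0,\ua$;
\item if $a_0=0$, then $\widetilde c_\ua$ is outside the span of the $c_n$ in $F^\times/{F^\times}^2$.
\end{enumerate}
In that case every $f^{(n)}$ is irreducible.
\item We have $\im(\rho_f)=M_{e_0}$ if and only if $\delta=u^2$ for some $u\in F$ and the elements
$$c_0+\gamma\pm u,\quad c_1-\gamma\pm u,\quad c_2-\gamma\pm u,\quad\ldots$$
are linearly independent in $F^\times/{F^\times}^2$. In that case every $f^{(n)}-\gamma\pm u$ is irreducible.
\end{enumerate}
\end{theoremA}

As in \cite{FPC}, the proof consists in listing the quadratic characters of $M_\ua$ and translating them into square classes. The difficulty is to show that the list is complete. In \cite{FPC} this is done by computing the commutator subgroup of $M_\ua$ through powers of augmentation ideals, and by constructing a character of order four when $a_0=1$. We write down generators instead. The group $\Om$ is generated by involutions $s_0,s_1,s_2,\ldots$, one for each level, and these can be placed so that $s_1,s_2,\ldots$ commute. Schreier's generators for $M_\ua$ then almost all coincide in pairs, which leaves room for at most one new character. A single formula for square roots translates all the characters, including the one that gives $\widetilde c_\ua$.

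\vspace{3mm}

Next, consider the polynomials $x^2+t$ with $t\in\Q$. By \cite[Proposition 5.3]{FPC}, the only subgroups of index two that can occur for infinitely many $t$ are
$$\mathcal G_1=M_{e_0+e_1},\quad\mathcal G_2=M_{e_1},\quad\mathcal G_3=M_{e_0+e_2},\quad\mathcal G_4=M_{e_1+e_2},\quad\mathcal G_5=M_{e_0}.$$

\begin{theoremB}
Let $f=x^2+t\in\Q[x]$.
\begin{enumerate}
\item If $t=-1-u^2$ with $u$ a non-zero even integer, then $\im(\rho_f)=\mathcal G_1$.
\item If $t=1/(u^2-1)$ with $u$ a non-zero even integer, then $\im(\rho_f)=\mathcal G_2$.
\item For each $i\in\{3,4,5\}$, we have $\im(\rho_f)=\mathcal G_i$ for all $t$ in some infinite thin subset of $\Q$. For $i=5$ one can take $t=-u^2$ with $u\equiv6\bmod12$.
\end{enumerate}
The conclusions of (1) and (2) also hold over $\Q(u)$, with $u$ an indeterminate.
\end{theoremB}

In \cite[Theorem B]{FPC}, parts (1) and (2) are proved by M\"obius inversion, following \cite{stoll1,li}. Part (3) is proved there under Vojta's conjecture, using Faltings' theorem and computer calculations. We need none of these. Our method is the one recently introduced by Stoll \cite[\S\S2--4]{stoll2} to prove surjectivity: a multiplicative relation is excluded by a quadratic residue symbol attached to its \emph{smallest} index. Parts (1) and (2) are direct applications of it. What we add is a reciprocity computation for $\mathcal G_5$ and, for $\mathcal G_3$ and $\mathcal G_4$, a sign estimate on the interval $(-9/5,-7/4)$, which lies in the range left out of Stoll's main theorem.

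\vspace{3mm}

The last result is proved for topological isomorphisms in \cite[Theorem C]{FPC}.

\begin{theoremC}
Two closed subgroups of index at most two of $\Om$ that are isomorphic as abstract groups are equal.
\end{theoremC}

The proof in \cite{FPC} determines the whole derived series of each $M_\ua$ and studies commutativity graphs along it. We show that the group $M_\ua$ determines $a_0$ and the group $M_{\ua'}$, and we iterate. This is in the spirit of the rigidity theorems of Lavreniuk and Nekrashevych \cite{LN}, but needs only a standard commutator identity.

Sections \ref{sec:tree}--\ref{sec:criteria} prove Theorem A. Section \ref{sec:Q} proves Theorem B, and Section \ref{sec:C} proves Theorem C. No result of \cite{FPC}, \cite{LN} or \cite{stoll2} is used in the proofs.

\subsection*{Notation and conventions}
Generation is always meant topologically. A \emph{character} is a continuous homomorphism to $\F_2$. For $c\in F^\times$, the character $\chi_c$ of $G_F$ is given by $g(\sqrt c)=(-1)^{\chi_c(g)}\sqrt c$; it vanishes exactly when $c$ is a square. In exponents, elements of $\F_2$ are read as the integers $0$ and $1$.

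\section{The binary tree and its involutions}\label{sec:tree}

The vertices of the tree are the finite words $w$ in the alphabet $\F_2$, and the children of $w$ are $w0$ and $w1$. The level of $w$ is its length $|w|$. An element $g$ of the pro-$2$-group $\Om$ is given by an arbitrary family of digits $\eps_w(g)\in\F_2$, which record whether $g(w0)$ is $g(w)0$ or $g(w)1$. They satisfy
\begin{equation}\label{cocycle}
\eps_w(gh)=\eps_{h(w)}(g)+\eps_w(h).
\end{equation}
For a vector $\ub$ and a vertex $v$, put
$$\phi_{\ub,v}\coloneqq\sum_w b_{|w|}\,\eps_{vw},\qquad\phi_\ub\coloneqq\phi_{\ub,\varnothing},\qquad\phi_n\coloneqq\phi_{e_n}.$$
By \eqref{cocycle} each $\phi_\ub$ is a character, and we define $M_\ub\coloneqq\ker\phi_\ub$. Separating the two halves of the tree gives
\begin{equation}\label{halves}
\phi_\ua=a_0\phi_0+\phi_{\ua',0}+\phi_{\ua',1}.
\end{equation}

Let $\sigma_w$ be the involution whose only non-zero digit is at $w$, and set
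$$s_0\coloneqq\sigma_\varnothing,\quad s_1\coloneqq\sigma_0,\quad s_2\coloneqq\sigma_{10},\quad s_3\coloneqq\sigma_{110},\quad\ldots$$
The elements $s_1,s_2,\ldots$ act on disjoint subtrees, so \emph{they commute with each other}.

\begin{lemma}\label{generators}
The $s_n$ generate $\Om$, and every character of $\Om$ is some $\phi_\ub$.
\end{lemma}
\begin{proof}
Let $\Omega_n$ be the subgroup of elements whose digits vanish at all levels $\geq n$. Conjugating $s_n$ by $\Omega_n$ gives every $\sigma_w$ with $|w|=n$, so $\Omega_n$ and $s_n$ generate $\Omega_{n+1}$. The union of the $\Omega_n$ is dense, whence the first claim. If $\chi$ is a character, then $b_n\coloneqq\chi(s_n)$ vanishes for large $n$ because $s_n\to1$, and $\chi$ agrees with $\phi_\ub$ on the generators.
\end{proof}

\section{Maximal subgroups of \texorpdfstring{$\Om$}{Omega} and their characters}\label{sec:characters}

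Suppose $a_0=0$. By \eqref{halves}, the maps $\phi_{\ua',0}$ and $\phi_{\ua',1}$ have the same restriction $\psi$ to $M_\ua$. By \eqref{cocycle} we have $\phi_{\ua',0}(gh)=\phi_{\ua',h(0)}(g)+\phi_{\ua',0}(h)$, so $\psi$ is a character of $M_\ua$. It is the one found in \cite[Theorem 3.2]{FPC}.

\begin{theorem}\label{characters}
Let $\ua\neq\underline0,e_0$. If $a_0=1$, the characters of $M_\ua$ are the restrictions of the $\phi_\ub$. If $a_0=0$, they are these restrictions together with the characters $\psi+\phi_\ub$, none of which is zero. In both cases $M_\ua$ is transitive on every level.
\end{theorem}
\begin{proof}
Choose $N\geq1$ with $a_N=1$. Put $\tau\coloneqq s_N$, and $g_n\coloneqq s_n\tau^{a_n}\in M_\ua$ for $n\neq N$. Let $H\subseteq M_\ua$ be generated by the $g_n$ and $\tau g_0\tau$. The involution $\tau$ commutes with $g_n$ for $n\geq1$, so it normalizes $H$. Thus $H\cup H\tau$ is a closed subgroup. It contains every $s_n$, so it equals $\Om$, and therefore $H=M_\ua$.

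We have $\phi_m(g_n)=\delta_{mn}$ for $m,n\neq N$, and $g_n\to1$. After subtracting some $\phi_\ub$, any character of $M_\ua$ therefore vanishes on all the $g_n$, and is then determined by its value on $\tau g_0\tau$. If $a_0=1$, this value is zero, since $\tau g_0\tau=\tau s_0=g_0^{-1}$. If $a_0=0$, we conclude that the restrictions of the $\phi_\ub$ have index at most two among all characters. Now $(s_0\tau)^2$ has exactly two non-zero digits, one in each half of level $N$. Hence $\psi$ takes the value $1$ on it, while every $\phi_\ub$ vanishes on it. So $\psi$ represents the other coset.

Finally, $\Om=M_\ua\cup M_\ua\tau$ and $\tau$ fixes the vertex $11\cdots1$ of each level. The orbit of this vertex under $M_\ua$ is therefore the whole level.
\end{proof}

For $\ua=e_N$, the group $M_\ua$ acts on level $N+1$ as a Sylow $2$-subgroup of the alternating group. Minimal generating sets of these finite groups were given in \cite[\S2]{DM} and \cite{skuratovskii}.

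\section{The criterion for index two}\label{sec:criteria}

Label the roots of the iterates as $\alpha_w$, where $\alpha_\varnothing=0$ and $\alpha_{w0},\alpha_{w1}$ are the two preimages of $\alpha_w$. We write $g$ also for $\rho_f(g)$, so that $g(\alpha_w)=\alpha_{g(w)}$. Since $M_\ua$ is normal in $\Om$, the choice of labels does not affect Theorem A. Put
$$r(w)\coloneqq\alpha_{w0}-\gamma=\gamma-\alpha_{w1}\neq0,\qquad r_\ub(v)\coloneqq\prod_w r(vw)^{b_{|w|}}.$$
The next lemma is the usual computation of discriminants; compare \cite[Proposition 4.2]{FPC}. It will matter that $g$ is allowed to move $v$.

\begin{lemma}\label{roots}
For every vector $\ub$, vertex $v$ and $g\in G_F$,
$$r_\ub(v)^2=c_\ub(\alpha_v)\qquad\text{and}\qquad g(r_\ub(v))=(-1)^{\phi_{\ub,v}(g)}\,r_\ub(g(v)).$$
In particular $\phi_\ub\circ\rho_f=\chi_{c_\ub}$.
\end{lemma}
\begin{proof}
It suffices to take $\ub=e_n$. Factoring $f^{(n+1)}-\alpha_v$ and evaluating at $\gamma$ gives
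$$f^{(n+1)}(\gamma)-\alpha_v=(-1)^{2^n}\prod_{|w|=n}r(vw)^2,$$
which is the first formula. The second follows from $g(r(w))=(-1)^{\eps_w(g)}r(g(w))$. For the last claim, take $v=\varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{roots}, $\im(\rho_f)\subseteq M_\ua$ if and only if $c_\ua$ is a square. Assume that this holds. A proper closed subgroup of a pro-$2$-group lies in the kernel of a non-zero character. Hence $\im(\rho_f)=M_\ua$ if and only if every non-zero character of $M_\ua$ pulls back to a non-zero character of $G_F$.

(1) We go through the list in Theorem \ref{characters}. The restriction of $\phi_\ub$ is non-zero exactly for $\ub\neq\underline0,\ua$, and it pulls back to $\chi_{c_\ub}$. This gives condition i), and settles the case $a_0=1$.

If $a_0=0$, put $P_i\coloneqq r_{\ua'}(i)$ for $i=0,1$. Then $P_i^2=c_{\ua'}(\alpha_i)$ and $P_0P_1=r_\ua(\varnothing)=\pm d$, so
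$$\widetilde c_\ua=(P_0\pm P_1)^2.$$
Lemma \ref{roots} gives $g(P_i)=(-1)^{\psi(g)}P_{g(i)}$. Thus $g$ multiplies $P_0+P_1$ by $(-1)^{\psi(g)}$ and $P_0-P_1$ by $(-1)^{\psi(g)+\phi_0(g)}$. So $\chi_{\widetilde c_\ua}$ is the pull-back of $\psi$ or of $\psi+\phi_0$. Either way, as $\ub$ varies, the pull-backs of the $\psi+\phi_\ub$ are the characters of the elements $\widetilde c_\ua c_\ub$. They are all non-zero exactly when ii) holds. Irreducibility follows from the transitivity of $M_\ua$.

(2) Here our assumption reads $\delta=u^2$, and $\{\alpha_0,\alpha_1\}=\{\gamma\pm u\}$. Since $M_{e_0}=\Om\times\Om$, Lemma \ref{generators} shows that the $\phi_{e_n,i}$, for $n\geq0$ and $i=0,1$, form a basis of its characters. By Lemma \ref{roots} they pull back to the characters of the elements $c_{e_n}(\alpha_i)$, which are the ones listed. Irreducibility follows because $M_{e_0}$ is transitive on each level of each half of the tree.
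\end{proof}

\begin{remark}\label{rem:conventions}
In part (2) we use the indexing of \cite[Theorem 4.12]{FPC}; the list in the introduction of that paper is shifted by one. Also, the definition of $\widetilde c_\ua$ there is printed with the factor $c_0-\alpha_i$ where we have $c_0+\alpha_i$. For $\gamma\neq0$ our sign is needed for the two factors to have product $c_1$, as is required there. For $\gamma=0$ the other sign exchanges $r(0)$ and $r(1)$ in $P_0$ and $P_1$. This adds $a_1\phi_1$ to $\psi$ and leaves condition ii) unchanged.
\end{remark}

\section{Realizing the five subgroups over \texorpdfstring{$\Q$}{Q}}\label{sec:Q}

Let $f=x^2+t$, with $t=p/q$ in lowest terms and $q>0$. For $n\geq1$ put $z_n\coloneqq f^{(n)}(0)$, so that $c_0=-z_1$ and $c_n=z_{n+1}$. All our parameters $t$ will be non-integral or at most $-5$, so no $z_n$ vanishes and the iterates are separable. By induction, $z_n=p_n/q^{2^{n-1}}$ for an integer $p_n\equiv p^{2^{n-1}}\bmod q$. Here $p_1=p$ and $p_2=p(p+q)$. Since $f^{(n)}$ is a polynomial in $x^2$, we have in $\Z[1/q]$
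\begin{equation}\label{rigid}
z_{n+m}\equiv z_n\bmod z_m^2\qquad(n,m\geq1).
\end{equation}

Call a finite set $I$ of positive integers a \emph{relation} if $\prod_{n\in I}c_{n-1}$ is a square. Relations form a group under symmetric difference, and condition i) of Theorem A asks that a prescribed set be the only non-empty relation. Call $I$ \emph{$j$-balanced} if it has an even number of elements in each residue class modulo $j$.

\begin{lemma}\label{parity}
Let $I$ be a relation. If $q$ is not a square, then $1\notin I$. If $|p|$ is not a square, then $|I|$ is even. If $|p+q|$ is not a square, then $I$ has an even number of even elements.
\end{lemma}
\begin{proof}
Take a prime $\ell$ dividing the number in question to an odd power. In the first case $v_\ell(z_n)$ is odd only for $n=1$. By \eqref{rigid}, it is odd for all $n$ in the second case, and exactly for even $n$ in the third.
\end{proof}

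For $y\in\Q^\times$, let $\nu(y)=\pm1$ be the class modulo $4$ of $2^{-v_2(y)}|y|$. The map $\nu$ is multiplicative, and an integer $y$ with $\nu(y)=-1$ has a prime factor congruent to $3$ modulo $4$. The following lemma is our version of Stoll's method \cite{stoll1,stoll2}.

\begin{lemma}\label{prime}
Let $k\geq2$, $j\in\{1,2\}$ and $m=\gcd(k,j)$. Suppose that $z_k+z_{k+j}\neq0$ and $\nu(z_k+z_{k+j})\neq\nu(p_m)$. Then there is a prime $\ell\equiv3\bmod4$ at which all $z_n$ are units and modulo which
$$z_{k+j}\equiv-z_k,\qquad z_{n+j}\equiv z_n\quad(n>k).$$
Consequently no $j$-balanced relation has smallest element $k$.
\end{lemma}
\begin{proof}
The denominator of $z_k+z_{k+j}$ is a square. Its numerator is prime to $q$ and, by \eqref{rigid}, divisible by $p_m$. The quotient has $\nu=-1$, so some prime $\ell\equiv3\bmod4$ with $\ell\nmid q$ divides $(z_k+z_{k+j})/z_m$. This gives the first congruence, and applying $f$ gives the others.

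Suppose that $\ell$ divides some $z_n$, so that $0$ is periodic modulo $\ell$, of exact period $e$, say. Then $e\mid j$, so $z_k\equiv z_{k+j}\equiv-z_k$. Thus $z_k\equiv0$ and $e\mid k$, and hence $\ell\mid z_m$. This is impossible, because $(z_k+z_{k+j})/z_m\equiv2\bmod z_m$ by \eqref{rigid}.

If $I$ is $j$-balanced with smallest element $k$, then replacing the factor $z_k$ by $z_{k+j}$ turns $\prod_{n\in I}z_n$ into a non-zero square modulo $\ell$. The product itself is therefore a non-residue.
\end{proof}

\subsection{Polynomials with image \texorpdfstring{$\mathcal G_1$ or $\mathcal G_2$}{G1 or G2}}

\begin{proof}[Proof of Theorem B, parts (1) and (2)]
In both cases $t\equiv-1\bmod4$ and $\nu(p)=1$. The $z_n$ alternate between $-1$ and $0$ modulo $4$, and are positive for $n\geq2$. So $\nu(z_k+z_{k+1})=-1$, and Lemma \ref{prime} applies with $j=1$ to every $k\geq2$. Thus a relation $I$ with $1\notin I$ and $|I|$ even is empty.

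(1) Here $c_0c_1=(tu)^2$, so $\{1,2\}$ is a relation. Adding it to a given relation $I$ if necessary, we may assume $1\notin I$. As $|p|=1+u^2$ is not a square, $|I|$ is even. So $I$ is empty, and Theorem A applies.

(2) Here $z_2=(tu)^2$, so $\{2\}$ is a relation and we may assume $2\notin I$. As $q=u^2-1$ is not a square, $1\notin I$. Modulo the prime attached to $k=2$, every $z_n$ with $n\geq3$ is congruent to the non-residue $-z_2$. So $|I|$ is even, and $I$ is empty. Condition ii) holds because $\widetilde c_{e_1}=2(c_0+d)=2/(1\pm u)$ has odd $2$-adic valuation, whereas $v_2(z_n)\in\{0,v_2(z_2)\}$ is even by \eqref{rigid}.

Over $\Q(u)$ the two relations still hold, and the non-square conditions of Theorem A follow by specializing at $u=2$.
\end{proof}

\subsection{Polynomials with image \texorpdfstring{$\mathcal G_3$ or $\mathcal G_4$}{G3 or G4}}

Let $J\coloneqq(-9/5,-7/4)$.

\begin{lemma}\label{sign}
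If $t\in J\cap\Q$ and $k\geq2$, then $z_k+z_{k+j}<0$ for some $j\in\{1,2\}$.
\end{lemma}
\begin{proof}
The interval $[t,t^2+t]\subseteq[t,3/2]$ is mapped into itself by $f$, so it contains $z\coloneqq z_k$. We have
$$z_k+z_{k+1}=z^2+z+t,\qquad z_k+z_{k+2}=(z^2+z+t)(z^2-z+t+1).$$
By convexity and evaluation at the endpoints, $z^2+z+t$ is negative on $[t,0]$ and $z^2-z+t+1$ is negative on $[0,3/2]$. Also $z_k+z_{k+1}\neq0$, since its terms have different denominators. So if the first sum is not negative, the second one is.
\end{proof}

\begin{lemma}\label{parameters}
Each of the following conditions holds on an infinite thin set of parameters $t\in J\cap\Q$:
\begin{enumerate}[(a)]
\item $c_0c_2$ and $q$ are squares, $4\mid q$, $p\equiv3\bmod4$ and $t\equiv2\bmod5$;
\item $c_1c_2$ and $|p+q|$ are squares, and $t\equiv3\bmod32$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use an elliptic curve $E$, a function $t$ of degree two on it, and a point $Q$:
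$$\begin{array}{llll}
\text{(a)}&Y^2=X^3-2X^2+X-1,\quad&t=-X,&Q=(17/4,\,53/8);\\[1mm]
\text{(b)}&Y^2=X^3-X+1,&t=1/X-1,\quad&Q=(1/4,\,7/8).
\end{array}$$
Then $c_0c_2=(tY)^2$ in case (a), and $c_1c_2=(tY/X^2)^2$ in case (b). The set $t(E(\Q))$ is thin by definition. At a rational point the denominator of $X$ is a square, and this denominator is $q$, respectively $|p+q|$. The congruences hold at all rational points close enough to $Q$ in $E(\Q_2)\times E(\Q_5)$, since $t(Q)=-17/4$, respectively $t(Q)=3$. (For the congruence on $p$ in (a), use that $q/4$ is an odd square.)

The group $E(\Q_2)\times E(\Q_5)$ is profinite, so for a suitable $N\geq1$ all points $(1+nN)Q$, $n\in\Z$, are that close to $Q$. By the Nagell--Lutz theorem \cite[Chapter II]{ST}, affine rational torsion points of these curves have integer coordinates, so $Q$ has infinite order. Both cubics have discriminant $-23$, so $E(\R)$ is a circle group and the points $(1+nN)Q$ are dense in it. Finally, both cubics are positive at the value of $X$ corresponding to $t=-9/5$. Hence $t^{-1}(J)$ is a non-empty open subset of $E(\R)$, and it contains infinitely many of these points.
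\end{proof}

\begin{proposition}
In case (a) of Lemma \ref{parameters} we have $\im(\rho_f)=\mathcal G_3$, and in case (b) we have $\im(\rho_f)=\mathcal G_4$.
\end{proposition}
\begin{proof}
For $k\geq2$, choose $j$ as in Lemma \ref{sign}. In each case we first check that Lemma \ref{prime} applies to $(k,j)$. It then follows that a $2$-balanced relation not containing $1$ is empty.

(a) The integers $p$ and $p+q$ are negative and congruent to $3$ modulo $4$, so $\nu(p_1)=\nu(p_2)=1$. The numerator of $z_k+z_{k+j}$ is negative and congruent to $p_{k+j}\equiv1\bmod4$, so $\nu(z_k+z_{k+j})=-1$, as required.

Let $I$ be a relation. As $\{1,3\}$ is a relation, we may assume $1\notin I$. Since $q\equiv\pm1\bmod5$, both $|p|$ and $|p+q|$ are congruent to $\pm2$ modulo $5$, and are not squares. By Lemma \ref{parity}, $I$ is $2$-balanced, hence empty. Theorem A applies.

(b) Since $t<-1$ and $t\equiv3\bmod32$, we have $\nu(t)=1$ and $\nu(t+1)=-1$. As $|p+q|$ is a square, this gives $\nu(q)=\nu(p_1)=\nu(p_2)=-1$. The sequence $z_2,z_3,\ldots$ alternates between $12$ and $19$ modulo $32$. So the negative number $z_k+z_{k+j}$ is congruent to $31$, $24$ or $6$ modulo $32$, and $\nu(z_k+z_{k+j})=1$, as required.

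Let $I$ be a relation. As $\{2,3\}$ is a relation, we may assume $2\notin I$. Neither $q$ nor $|p|$ is a square, so $1\notin I$ and $|I|$ is even. Since $z_2>0$ and $z_2z_3$ is a square, $z_2+z_3>0$; thus $j=2$ when $k=2$. Modulo the corresponding prime, $z_3z_4\equiv-z_2z_3$ is a non-residue, so the Legendre symbols of $z_3,z_4,z_5,\ldots$ alternate. Hence $I$ has an even number of elements in one class modulo $2$, and therefore in both. So $I$ is empty.

Condition ii) holds because $\widetilde c_{e_1+e_2}=2(c_0c_1-c_0+d)$ has $2$-adic valuation $1$, whereas $v_2(z_n)\in\{0,2\}$ for all $n$.
\end{proof}

\subsection{Polynomials with image \texorpdfstring{$\mathcal G_5$}{G5}}

The negatives of squares form a thin set, so the next proposition completes the proof of Theorem B.

\begin{proposition}
If $u\equiv6\bmod12$ is an integer and $f=x^2-u^2$, then $\im(\rho_f)=\mathcal G_5$.
\end{proposition}
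\begin{proof}
Put $y_n\coloneqq z_n/u^2$, so that $y_1=-1$ and $y_{n+1}=u^2y_n^2-1$. For $n\geq2$, the integer $y_n$ is positive and congruent to $3$ modulo $8$. Up to sign, the elements in Theorem A(2) are the $u(1\pm uy_n)$ with $n\geq1$.

The odd integers $1\pm uy_n$ are prime to $u$. Moreover, $1+uy_n$ is prime to $1-uy_m$ for all $n,m$ (compare \cite[Lemma 5.11]{FPC}). Indeed, modulo a common prime factor, the orbit of $0$ would contain the two distinct preimages $\pm u$ of $0$. It would then be a cycle on which $f$ is not injective.

Suppose that there is a linear dependence. By these coprimalities, after replacing $u$ by $-u$ if necessary, some non-empty product $P=\prod_{n\in I}(1+uy_n)$ is a square up to sign. Each factor is $1$ modulo $3$, so $P$ is a square. Each factor is $3$ modulo $4$, so $|I|$ is even. The factor $1+uy_1$ has sign opposite to all the others, so $k\coloneqq\min I\geq2$.

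Put $y\coloneqq y_k$ and $D\coloneqq(y_k+y_{k+1})/2$. Then $D>0$, $D\equiv3\bmod4$ and $2D\equiv-1\bmod y$. Modulo $D$ we have $y_n\equiv-y$ for all $n>k$, and $(1+uy)(1-uy)=-y_{k+1}\equiv y$ is a unit. Hence $P\equiv y(1-uy)^{|I|-2}\bmod D$. Reciprocity for the Jacobi symbol now gives
$$\left(\frac PD\right)=\left(\frac yD\right)=-\left(\frac Dy\right)=-\left(\frac{-2}{y}\right)=-1,$$
a contradiction.
\end{proof}

\section{Proof of Theorem C}\label{sec:C}

In this section we allow $\ua=\underline0$, for which $M_\ua=\Om$. Let $\Om(v)\cong\Om$ be the subgroup of elements that move only descendants of $v$. Any open subgroup contains $\Om(v)$ for all sufficiently deep $v$. Write the elements of $\Om$ as $(g,h)s_0^e$ with $(g,h)\in\Om(0)\times\Om(1)$. Then \eqref{halves} reads
$$\phi_\ua\bigl((g,h)s_0^e\bigr)=a_0e+\phi_{\ua'}(g)+\phi_{\ua'}(h).$$
In particular, the groups $R_i\coloneqq M_\ua\cap\Om(i)$, for $i=0,1$, are isomorphic to $M_{\ua'}$. Their normalizer in $M_\ua$ is $M_\ua\cap\ker\phi_0$. We shall recognize them by the standard double commutator argument for branch groups (see \cite{grigorchuk}).

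\begin{lemma}\label{commutator}
Let $A\subseteq\Om$ be a subgroup with open normalizer. If $g\in\Om$ centralizes $A$, then $g$ fixes every vertex moved by $A$.
\end{lemma}
\begin{proof}
Let $h\in A$ move $v$. Replacing $v$ by a descendant, we may assume that $\Om(v)$ normalizes $A$. Take non-commuting $x,y\in\Om(v)$. Then $k\coloneqq(hx^{-1}h^{-1})x$ lies in $A$. Its first factor lies in $\Om(h(v))$, which commutes with $\Om(v)$. Hence $[k,y]=[x,y]$ is a non-trivial element of $A\cap\Om(v)$. As it commutes with $g$, it also lies in $\Om(g(v))$, which forces $g(v)=v$.
\end{proof}

Since $R_i$ moves all sufficiently deep descendants of $i$, the lemma shows that $R_0$ and $R_1$ are each other's centralizers in $M_\ua$.

\begin{proposition}\label{recognition}
Let $\ua\neq e_0,e_1$. Let $A,B$ be non-trivial subgroups of $M_\ua$ that are each other's centralizers in $M_\ua$, and whose common normalizer $H$ has index at most two in $M_\ua$. Then $\{A,B\}=\{R_0,R_1\}$.
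\end{proposition}
\begin{proof}
Centralizers are closed, so $H$ is closed, and hence open. Whenever $\phi_{\ua'}(g)=a_0$, the element $(g,1)s_0$ lies in $M_\ua$, so its square $(g,g)$ lies in $H$. If $a_0=1$, these $g$ generate $\Om$, because $\ua'\neq\underline0$. If $a_0=0$, they form $M_{\ua'}$, and $\ua'\neq e_0$. By Theorem \ref{characters}, in either case $H$ is transitive on each level of each half of the tree.

By symmetry, assume that $A$ moves a descendant of $0$. Since $H$ normalizes $A$, all sufficiently deep descendants of $0$ are moved by $A$. Lemma \ref{commutator} gives $B\subseteq R_1$. The same argument applied to $B$ gives $A\subseteq R_0$. Thus $R_0$ centralizes $B$ and $R_1$ centralizes $A$, so both inclusions are equalities.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\theta\colon M_\ua\to M_\ub$ be an isomorphism of abstract groups. It suffices to prove that $a_0=b_0$ and $M_{\ua'}\cong M_{\ub'}$, since iterating then gives $\ua=\ub$.

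Suppose first that $\ua,\ub\in\{e_0,e_1\}$. The group $M_{e_1}$ is transitive on every level, so by Lemma \ref{commutator} its non-trivial normal subgroups have trivial centralizer. This fails for $M_{e_0}=\Om\times\Om$. Hence $\ua=\ub$.

Otherwise we may assume $\ub\neq e_0,e_1$. By Proposition \ref{recognition}, $\theta$ carries the pair $\{R_0,R_1\}$ of $M_\ua$ to that of $M_\ub$, so $M_{\ua'}\cong M_{\ub'}$. Taking normalizers, $\theta$ also carries $M_\ua\cap\ker\phi_0$ onto $M_\ub\cap\ker\phi_0$. The involutions of $\Om$ outside $\ker\phi_0$ are the elements $(g,g^{-1})s_0$, and $\phi_\ua$ takes the value $a_0$ on each of them. Thus $a_0=0$ if and only if $M_\ua$ contains an involution outside $\ker\phi_0$, and likewise for $\ub$. Therefore $a_0=b_0$.
\end{proof}

\end{document}
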